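\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tb}{\widetilde b}
\newcommand{\tX}{\widetilde X}
\newcommand{\oX}{\overline X}

\begin{document}

\title{Directed Chain Stochastic Differential Equations\\ by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the directed chain equation of Detering, Fouque and Ichiba has a weak solution, unique in law, and that this solution is the limit of finite rings of particles. The neighboring process is written as the solution composed with a measure-preserving map. The distributional constraint then holds automatically, and one contraction estimate yields existence, uniqueness and the particle approximation. It also yields the rate $n^{-1/2}$ without any assumption on the marginal densities.
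\end{abstract}

\noindent{\it Key Words and Phrases:} Directed chain, McKean-Vlasov equation, Bernoulli shift, Picard iteration, law of large numbers.

\medskip

\noindent{\it AMS 2020 Subject Classifications:} Primary 60H10; secondary 60K35

\section{Introduction}

Place $n$ particles on a directed cycle, and let each of them react to the next particle with weight $u\in[0,1]$ and to the whole population with weight $1-u$:
\begin{equation}\label{eq:ring}
\dd X^{(n)}_{t,i}=\Big(u\,\tb\big(t,X^{(n)}_{t,i},X^{(n)}_{t,i+1}\big)+\frac{1-u}{n}\sum_{j=1}^n\tb\big(t,X^{(n)}_{t,i},X^{(n)}_{t,j}\big)\Big)\dd t+\dd W_{t,i}\,;\quad 1\le i\le n .
\end{equation}
Here $X^{(n)}_{t,n+1}:=X^{(n)}_{t,1}$, the kernel $\tb$ is Lipschitz in space, and the Brownian motions and the identically distributed initial values are all independent. Detering, Fouque \& Ichiba (2020), cited below as [DFI], describe the limit $n\to\infty$ by an equation for a particle $X$ whose drift involves an unknown neighbor $\tX$ with the same law as $X$. Their main result is that this equation is well posed (Proposition 2.1 of [DFI]) and governs the limiting empirical measures of \eqref{eq:ring} (Propositions 3.1--3.2). Under conditions on the marginal densities they also give a rate (Proposition 3.3).

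Each of these three statements has its own proof in [DFI]. For well-posedness, one solves an auxiliary stochastic equation for every candidate law of $\tX$ and finds a fixed point in a Wasserstein space of path measures. This is done for bounded drifts, with the extension to unbounded ones left to a patching argument. Ichiba \& Min (2024) follow the same route for more general coefficients. The law of large numbers rests on tightness and a martingale problem, and the rate on a reversal of the chain.

\bigskip
\noindent{\bf Question.} Can all three statements be obtained from one elementary estimate?
\bigskip

They can, if we look for the neighbor in the form $\tX=X\circ S$, where $S$ preserves the underlying probability measure. The constraint disappears, and the equation becomes $X=\Gamma X$ for an explicit integral operator $\Gamma$ which halves distances in a weighted $L^1$ norm. We use this fact for three choices of $S$:
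\begin{itemize}
\item the shift of an i.i.d.\ sequence of Brownian paths gives existence;
\item the shift of a stationary Markov chain, built from an arbitrary solution, gives uniqueness;
\item the rotation of $\{1,\dots,n\}$ gives the system \eqref{eq:ring} and its distance from the limit.
\end{itemize}
No auxiliary stochastic equation, Wasserstein space, patching in time, tightness or reversal is needed.

The ingredients have a long history. Solving a mean-field equation on the space of its inputs, and viewing the particle system as the same equation on a finite probability space, goes back to Tanaka (1984) and is developed by Coghi, Deuschel, Friz \& Maurelli (2020). Chaintron \& Diez (2025) extend the idea to weighted networks; their abstract fixed point theorem for bounded drifts is the closest relative of our Lemma \ref{lm:contr}. The weighted norm is that of Bielecki (1956), and the coupling with the limit is that of Sznitman (1991). What we add is the map $S$, which brings the neighbor and its constraint within reach of Tanaka's method. Further sources are named in Remark \ref{rem:sources}.

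In section \ref{sec:eq} we prove existence and uniqueness. The printed statement in [DFI] omits an integrability condition and an independence condition. We include both, and show in Remarks \ref{rem:moment}--\ref{rem:indep} that the statement is false if either is dropped. In section \ref{sec:part} we prove the rate and the law of large numbers, and settle two questions from Remark 3.4 of [DFI]. The appendix contains a variance bound used for the rate. The filtering problem and the Gaussian examples of [DFI] are not treated here.

\section{Directed chain equation on a measure-preserving system}\label{sec:eq}

Let $\CC:=C([0,\infty),\R)$, with the topology of locally uniform convergence. Fix $u\in[0,1]$, a probability measure $\theta$ on $\R$ and a measurable function $\tb:[0,\infty)\times\R^2\to\R$, and put $b(t,x,\mu):=\int\tb(t,x,y)\,\mu(\dd y)$. The directed chain equation is
\begin{equation}\label{eq:dc}
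X_t=X_0+B_t+\int_0^t b\big(s,X_s,\,u\,\delta_{\tX_s}+(1-u)\Law(X_s)\big)\,\dd s\,;\quad t\ge0,
\end{equation}
with the constraints
\begin{equation}\label{eq:con}
\Law(X)=\Law(\tX)\ \text{ on }\CC,\qquad \Law(X_0)=\theta,\qquad X_0,\ \tX,\ B\ \text{ are independent}.
\end{equation}
A {\it weak solution} is a triple $(X,\tX,B)$ of continuous adapted processes on a filtered probability space, with $B$ a standard Brownian motion, such that the integrals in \eqref{eq:dc} exist and \eqref{eq:dc}--\eqref{eq:con} hold. We impose no moment bound on a solution.

\begin{prop}\label{prop:main}
Suppose that for every $T>0$ there is $C_T>0$ such that
\begin{equation}\label{eq:lip}
|\tb(t,x,y)-\tb(t,x',y')|\le C_T(|x-x'|+|y-y'|),\qquad |\tb(t,x,y)|\le C_T(1+|x|+|y|)
\end{equation}
for $t\le T$ and $x,x',y,y'\in\R$, and that one of the following holds:
\begin{itemize}
\item[{\rm(A)}] $\theta$ has a finite first moment;
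\item[{\rm(B)}] $\theta$ is arbitrary, and $\tb$ is bounded on $[0,T]\times\R^2$ for every $T$.
\end{itemize}
Then for every $u\in[0,1]$ the equation \eqref{eq:dc} with \eqref{eq:con} has a weak solution, and all weak solutions $(X,\tX,B)$ have the same law.
\end{prop}

To prepare the proof, take any probability space $(E,\mathcal E,Q)$, a measurable map $S:E\to E$ preserving $Q$, and a measurable {\it input} $w:E\to\CC$. For $T>0$, a path $y\in\CC$ and a measurable $Y:E\to\CC$, write
\[
\|y\|:=\sup_{0\le t\le T}e^{-4C_Tt}|y_t|,\qquad \|Y\|_p:=\big(\E_Q\|Y\|^p\big)^{1/p},
\]
suppressing $T$ from the notation. Let $\XX$ be the set of those $Y$, modulo null sets, with $\|Y-w\|_1<\infty$ for every $T$. Assume \eqref{eq:lip}, and either that $\|w\|_1<\infty$ for every $T$ or that (B) holds. By linear growth in the first case and by boundedness in the second, the formula
\begin{equation}\label{eq:gamma}
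(\Gamma Y)_t:=w_t+\int_0^t b\big(s,Y_s,\,u\,\delta_{Y_s\circ S}+(1-u)\Law_Q(Y_s)\big)\,\dd s\,;\quad t\ge0
\end{equation}
defines a map $\Gamma:\XX\to\XX$. We call it the operator of $(Q,S,w)$.

\begin{lm}\label{lm:contr}
For every $T>0$ and $p\ge1$,
\begin{equation}\label{eq:contr}
\|\Gamma Y-\Gamma Z\|_p\le\tfrac12\|Y-Z\|_p\,;\quad Y,Z\in\XX .
\end{equation}
The iterates $\Gamma^kw$ converge almost surely in $\CC$ to the unique fixed point $X^*\in\XX$ of $\Gamma$, and
\begin{equation}\label{eq:stab}
\|X^*-Y\|_1\le2\,\|\Gamma Y-Y\|_1\,;\quad Y\in\XX .
\end{equation}
\end{lm}

\begin{proof}
Put $D:=\|Y-Z\|$. Since $b(s,x,\Law_Q(Y_s))=\E_Q[\tb(s,x,Y_s)]$, the integrands in \eqref{eq:gamma} for $Y$ and $Z$ differ at time $s\le T$ by at most $C_Te^{4C_Ts}(D+u\,D\circ S+(1-u)\E_QD)$. Integration in $s$ gives
\begin{equation}\label{eq:point}
\|\Gamma Y-\Gamma Z\|\le\tfrac14\big(D+u\,D\circ S+(1-u)\,\E_QD\big).
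\end{equation}
As $D\circ S$ has the law of $D$, \eqref{eq:contr} follows. Thus $\sum_k\|\Gamma^{k+1}w-\Gamma^kw\|_1<\infty$ for every $T$. The iterates therefore converge, almost surely in $\CC$ and in each $\|\cdot\|_1$, to some $X^*\in\XX$, which is a fixed point by \eqref{eq:contr}. Finally, $\|X^*-Y\|_1\le\frac12\|X^*-Y\|_1+\|\Gamma Y-Y\|_1$. This proves \eqref{eq:stab}, and with it uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
{\it Step 1: existence.} Let $\nu$ be the law of Brownian motion with initial distribution $\theta$. Equip $\CC^{\mathbb N}$ with $\PP:=\nu^{\otimes\mathbb N}$, the coordinates $w_1,w_2,\dots$, their joint augmented filtration, and the shift $S(w_1,w_2,\dots):=(w_2,w_3,\dots)$. Let $X^*$ be the fixed point of the operator of $(\PP,S,w_1)$, and set
\[
X:=X^*,\qquad \tX:=X^*\circ S,\qquad B:=w_1-w_1(0).
\]
These processes are adapted, because the iterates and their shifts are. The identity $X^*=\Gamma X^*$ is \eqref{eq:dc}. The laws of $X$ and $\tX$ agree because $S$ preserves $\PP$. Finally, $X_0=w_1(0)$ and $B$ are independent functions of $w_1$, while $\tX$ is a function of $w_2,w_3,\dots$. Hence \eqref{eq:con} holds.

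\medskip
{\it Step 2: every solution satisfies $\E\|X-X_0-B\|<\infty$.} Let $(X,\tX,B)$ be any weak solution, and put $m_s:=\Law(X_s)$. Its drift differs from the deterministic function $\beta_s:=b(s,0,u\delta_0+(1-u)m_s)$ by at most $C_T(|X_s|+|\tX_s|)$. In particular, $\beta$ is locally integrable.

The claim is obvious under (B). Under (A), the variable $A:=\|X_0+B\|+\int_0^T|\beta_s|\,\dd s$ is integrable, and $U:=\|X\|$, $V:=\|\tX\|$ satisfy $U\le A+\frac14(U+V)$, that is, $2V\le4A+3(V-U)$. Checking the cases $V\le N$ and $V>N$, we get
\[
2V\,{\bf 1}_{\{V\le N\}}\le4A+3(V\wedge N-U\wedge N)\,;\quad N>0 .
\]
The last term has mean zero, since $U$ and $V$ have the same law. Letting $N\to\infty$ gives $\E U=\E V\le2\,\E A$, and the claim follows.

\medskip
{\it Step 3: uniqueness.} For the solution of Step 2 we have $X_0+B=G(X,\tX)$, where
\[
G(x,y)_t:=x_t-\int_0^tb\big(s,x_s,u\delta_{y_s}+(1-u)m_s\big)\,\dd s
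\]
defines a continuous map $\CC^2\to\CC$, because $\beta$ is locally integrable. Let $\QQ$ be the law on $\CC^{\mathbb N}$ of the Markov chain $Y_1,Y_2,\dots$ which starts from $\Law(X)$ and whose transition kernel is the conditional law of $\tX$ given $X$. It is shift invariant because $\Law(\tX)=\Law(X)$. With $v_i:=G(Y_i,Y_{i+1})$, each triple $(Y_i,Y_{i+1},v_i)$ has the law of $(X,\tX,X_0+B)$. The Markov property and \eqref{eq:con} give, for bounded measurable $f$,
\[
\E_\QQ[f(v_i)\mid Y_{i+1},Y_{i+2},\dots]=\E_\QQ[f(v_i)\mid Y_{i+1}]=\int f\,\dd\nu .
\]
So the $v_i$ are i.i.d.\ with law $\nu$. In other words, the map $v:=(v_1,v_2,\dots)$ carries $\QQ$ to $\PP$. It also commutes with $S$. Therefore $X^*\circ v$, with $X^*$ from Step 1, is a fixed point of the operator of $(\QQ,S,v_1)$. So is $Y_1$, by the definition of $G$ and Step 2. By Lemma \ref{lm:contr} the two coincide, whence
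\[
(Y_1,Y_2,v_1)=(X^*,X^*\circ S,w_1)\circ v\qquad\QQ\text{-almost surely}.
\]
Thus $(X,\tX,X_0+B)$ has the law of $(X^*,X^*\circ S,w_1)$ under $\PP$, which determines the law of $(X,\tX,B)$.
\end{proof}

The next two remarks compare our hypotheses with those of [DFI]. They are not used in any proof.

\begin{remark}[The initial law]\label{rem:moment}
Proposition 2.1 of [DFI] is stated under \eqref{eq:lip} alone. Its proof is written out in case (B), and the subsequent particle results assume (A) or more. In fact, (A) describes {\it exactly} the laws $\theta$ for which the statement holds for all $u$ and all kernels satisfying \eqref{eq:lip}. To see this, take $\tb(t,x,y)=y$ and $u<1$. The drift exists only if $X_t$ is integrable for almost every $t$. Since $X_t-X_0$ is independent of $X_0$, Fubini's theorem then forces $\E|X_0|<\infty$.

Existence can fail even for $u=1$, when the drift is always defined. Keep $\tb=y$, and let $\theta$ be symmetric with $\theta(|x|>r)=1/\log r$ for $r\ge e$. Given a solution, construct $(Y_i,v_i)$ as in Step 3, which requires no moments. Iterating $Y_i(t)=v_i(t)+\int_0^tY_{i+1}(s)\,\dd s$ gives $Y_1(1)=\sum_{k<n}\xi_k/k!+\rho_n$, where the $\xi_k:=v_{k+1}(0)$, $k<n$, are i.i.d.\ with law $\theta$ and independent of $\rho_n$. Flipping the sign of the first term with $|\xi_k|/k!>r$ preserves the law and moves the sum by more than $2r$. Hence
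\[
\QQ(|Y_1(1)|>r)\ge\tfrac12\,\QQ\Big(\max_{k<n}|\xi_k|/k!>r\Big)\xrightarrow[n\to\infty]{}\tfrac12 ,
\]
because $\sum_k1/\log(r\,k!)=\infty$. This cannot hold for all $r$. \hfill$\square$
\end{remark}

\begin{remark}[Independence]\label{rem:indep}
The independence condition in \eqref{eq:con} is the one in Definition 2.1 of Min, Hu \& Ichiba (2023). In [DFI], $X_0$ is explicitly required to be independent of $\tX_0$ and $B$, but not of the whole path $\tX$. That is too weak for uniqueness. Take $\tb=0$, $\theta=N(0,1)$, and let $\xi\sim\theta$ and standard Brownian motions $W,B$ be independent. Then $X=W_1+B$ and $\tX=\xi+W$ form a dependent pair which meets the weaker requirements, and an independent pair meets them too. \hfill$\square$
\end{remark}

\begin{remark}[Related arguments]\label{rem:sources}
Unfolding a distributional fixed point into a stationary process, and asking whether that process is a function of its noise, is the endogeny problem of Aldous \& Bandyopadhyay (2005). The passage from pathwise uniqueness to uniqueness in law in Step 3 is in the spirit of Yamada \& Watanabe (1971). For purely local interactions, laws of large numbers on far more general sparse graphs are proved by Lacker, Ramanan \& Wu (2019) and Oliveira, Reis \& Stolerman (2020), through locality and decay of correlations. In the appendix we approximate a function of an i.i.d.\ sequence by functions of finitely many coordinates, a classical device for which see Billingsley (1968). \hfill$\square$
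\end{remark}

\section{Approximation by finite rings of particles}\label{sec:part}

From now on we assume \eqref{eq:lip} and, as in section 3 of [DFI], that $\int x^2\,\theta(\dd x)<\infty$. We work on the space $(\CC^{\mathbb N},\PP)$ of Step 1 and drive \eqref{eq:ring} by $X^{(n)}_{0,i}+W_{\cdot,i}:=w_i$. The processes $\oX_i:=X^*\circ S^{i-1}$, $i\ge1$, form a stationary sequence. With $m_t:=\Law(X^*_t)$, they satisfy
\begin{equation}\label{eq:chain}
\oX_{t,i}=w_i(t)+\int_0^tb\big(s,\oX_{s,i},\,u\,\delta_{\oX_{s,i+1}}+(1-u)m_s\big)\,\dd s\,;\quad t\ge0 .
\end{equation}
The first $n+1$ of them are the comparison system of [DFI]: the path $\oX_{n+1}$ has the law of $X^*$ and is independent of $w_1,\dots,w_n$, and \eqref{eq:chain} determines $\oX_n,\dots,\oX_1$ in turn.

\begin{prop}\label{prop:rate}
For every $u\in[0,1]$ and $T>0$,
\begin{equation}\label{eq:rate}
\sup_{n\ge1}\frac1{\sqrt n}\sum_{i=1}^n\E\Big[\sup_{0\le t\le T}\big|X^{(n)}_{t,i}-\oX_{t,i}\big|\Big]<\infty .
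\end{equation}
\end{prop}

\begin{proof}
Fix a realization of $w_1,w_2,\dots$. Apply Lemma \ref{lm:contr} on $E=\{1,\dots,n\}$ with the uniform measure, the rotation $i\mapsto i+1$ modulo $n$, and the input $i\mapsto w_i$. The fixed point equation is exactly \eqref{eq:ring}. Take $Y=(\oX_1,\dots,\oX_n)$ in \eqref{eq:stab}. By \eqref{eq:chain}, $\Gamma Y$ differs from $Y$ for two reasons only: the last particle sees $\oX_1$ instead of $\oX_{n+1}$, and an empirical measure replaces $m_s$. Therefore
\begin{equation}\label{eq:defect}
\frac1n\sum_{i=1}^n\|X^{(n)}_i-\oX_i\|\le\frac1{2n}\|\oX_1-\oX_{n+1}\|+\frac2n\sum_{i=1}^n\int_0^T|R_{s,i}|\,\dd s ,
\end{equation}
where $R_{s,i}:=\frac1n\sum_{j=1}^n\tb(s,\oX_{s,i},\oX_{s,j})-b(s,\oX_{s,i},m_s)$. The first term on the right has mean at most $\|X^*\|_1/n$. We show in the appendix that
\begin{equation}\label{eq:var}
\E[R_{s,i}^2]\le c/n\,;\quad s\le T,\ \ 1\le i\le n ,
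\end{equation}
with $c$ independent of $s,i,n$. Taking expectations in \eqref{eq:defect} and using $\sup_{t\le T}|y_t|\le e^{4C_TT}\|y\|$ gives \eqref{eq:rate}.
\end{proof}

For $k\ge1$, reading the indices of $X^{(n)}$ modulo $n$, define
\[
\mathrm M^{(k)}_{t,n}:=\frac1n\sum_{i=1}^n\delta_{(X^{(n)}_{t,i},\dots,X^{(n)}_{t,i+k-1})},\qquad \mathrm M^{(k)}_t:=\Law(\oX_{t,1},\dots,\oX_{t,k}).
\]
In particular $\mathrm M^{(1)}_t=m_t$, and $\mathrm M^{(2)}_t$ is the law of the pair $(X_t,\tX_t)$ in Proposition \ref{prop:main}. Let $d(\mu,\mu')$ be the supremum of $\int f\,\dd(\mu-\mu')$ over $1$-Lipschitz functions with $|f|\le1$. On a separable metric space, $d$ metrizes weak convergence of probability measures (Dudley (2002), Theorem 11.3.3).

\begin{prop}\label{prop:lln}
For every $u\in[0,1]$, $k\ge1$ and $T>0$,
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\E\Big[\sup_{0\le t\le T}d\big(\mathrm M^{(k)}_{t,n},\mathrm M^{(k)}_t\big)\Big]=0 .
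\end{equation}
In particular, the law of $\mathrm M^{(k)}_{\cdot,n}$ on the Skorokhod space converges to the Dirac mass at $\mathrm M^{(k)}_\cdot$. Any $j$ consecutive coordinates have law $\mathrm M^{(j)}_t$ under $\mathrm M^{(k)}_t$. For $g\in C_c^2(\R^k)$,
\begin{equation}\label{eq:hier}
\int g\,\dd\mathrm M^{(k)}_t=\int g\,\dd\theta^{\otimes k}+\int_0^t\!\!\int_{\R^{k+1}}\sum_{\ell=1}^k\Big[b\big(s,y_\ell,u\delta_{y_{\ell+1}}+(1-u)m_s\big)\partial_\ell g+\tfrac12\partial_\ell^2g\Big]\mathrm M^{(k+1)}_s(\dd y)\,\dd s ,
\end{equation}
where the derivatives of $g$ are evaluated at $(y_1,\dots,y_k)$.
\end{prop}

\begin{proof}
Let $L_n$ and $\overline L_n$ be the empirical measures on $C([0,T],\R^k)$ of the blocks $(X^{(n)}_i,\dots,X^{(n)}_{i+k-1})$ and $(\oX_i,\dots,\oX_{i+k-1})$, $1\le i\le n$, and let $L:=\Law(\oX_1,\dots,\oX_k)$. The shift of an i.i.d.\ sequence is ergodic. Birkhoff's theorem, applied to a countable convergence-determining family of bounded continuous functions, gives $d(\overline L_n,L)\to0$ almost surely, and hence in mean. Fewer than $k$ blocks wrap around the ring, so
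\[
d(L_n,\overline L_n)\le\frac{2k}n+\frac kn\sum_{i=1}^n\sup_{0\le t\le T}\big|X^{(n)}_{t,i}-\oX_{t,i}\big| ,
\]
which tends to zero in mean by \eqref{eq:rate}. Evaluation at time $t$ is $1$-Lipschitz, so the supremum in \eqref{eq:lln} is at most $d(L_n,L)$. This proves \eqref{eq:lln}. The statement on consecutive coordinates is the stationarity of $(\oX_i)$. Equation \eqref{eq:hier} is the expectation of It\^o's formula for $g(\oX_{t,1},\dots,\oX_{t,k})$.
\end{proof}

\begin{remark}[Identification of the limit]
We have identified the limit as the law of the unique solution of \eqref{eq:dc}--\eqref{eq:con}. Proposition 3.1 of [DFI] also speaks of a unique characterization of $\mathrm M^{(2)}$ by the case $k=1$ of \eqref{eq:hier} and the equality of its two marginals. These two conditions alone cannot determine it: for $\tb=0$ they hold for every coupling of $m_t$ with itself. \hfill$\square$
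\end{remark}

\begin{remark}[Densities and the boundary particle]
Proposition 3.3 of [DFI] states \eqref{eq:rate} when $m_t$ has a density $p_t$ such that $\tb(t,x,y)p_t(x)/p_t(y)$ is Lipschitz and of linear growth. Remark 3.4 there asks whether this can be relaxed. By Proposition \ref{prop:rate}, it can be removed.

The same remark conjectures that the law of large numbers survives if the $n$th particle is replaced by another process $Z^{(n)}$, such as a Brownian motion. This is true for any continuous $Z^{(n)}$ with $\E\|Z^{(n)}\|=O(\sqrt n)$. Indeed, redefine $\Gamma Y$ at the vertex $n$ to be $Z^{(n)}$. The bound \eqref{eq:point} remains valid, and so does \eqref{eq:stab}. The first term on the right of \eqref{eq:defect} becomes $\frac2n\|Z^{(n)}-\oX_n\|$, and Propositions \ref{prop:rate}--\ref{prop:lln} follow as before. \hfill$\square$
\end{remark}

\section{Appendix}

\subsection{Proof of (\ref{eq:var})}

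Fix $s\le T$ and $i\le n$. Constants $c$ depend only on $T$, $C_T$ and $\theta$. Let $X^k:=\Gamma^kw_1$ be the iterates of Step 1, and put $X^k_j:=X^k_s\circ S^{j-1}$. By induction from \eqref{eq:gamma}, $X^k_j$ is a function of $w_j,\dots,w_{j+k}$ only. Linear growth and \eqref{eq:contr} with $p=2$ give $\|X^0\|_2\le c$ and $\|X^k-X^{k-1}\|_2\le c\,2^{-k}$ for $k\ge1$. Define
\[
h^k_j:=\tb(s,X^k_i,X^k_j)-b\big(s,X^k_i,\Law(X^k_j)\big),\qquad \Delta^k_j:=h^k_j-h^{k-1}_j\,;\quad k\ge0,
\]
with $h^{-1}_j:=0$. By \eqref{eq:lip},
\[
\E[(\Delta^k_j)^2]\le c\,4^{-k},\qquad R_{s,i}=\sum_{k\ge0}\frac1n\sum_{j=1}^n\Delta^k_j\quad\text{in }L^2(\PP).
\]
Suppose that $|j-i|>k$ and $|j-\ell|>k$. Then the inputs $w_j,\dots,w_{j+k}$ do not enter $\Delta^k_\ell$ or the iterates of order at most $k$ at the vertex $i$. Integrating out these inputs annihilates both $h^k_j$ and $h^{k-1}_j$, so $\E[\Delta^k_j\Delta^k_\ell]=0$. At most $(4k+2)n$ pairs $(j,\ell)$ remain, and each contributes at most $c\,4^{-k}$ by the Cauchy-Schwarz inequality. Hence
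\[
\big(\E[R_{s,i}^2]\big)^{1/2}\le\sum_{k\ge0}\frac1n\big((4k+2)\,n\,c\,4^{-k}\big)^{1/2}=\sqrt{\frac cn}\,\sum_{k\ge0}2^{-k}\sqrt{4k+2},
\]
and the last series converges. \hfill$\square$

\section*{Bibliography}

{\setlength{\parindent}{0pt}\setlength{\parskip}{\medskipamount}

\textsc{Aldous, D.J. \& Bandyopadhyay, A.} (2005) A survey of max-type recursive distributional equations. {\it Ann. Appl. Probab.} {\bf 15} 1047--1110.

\textsc{Bielecki, A.} (1956) Une remarque sur la m\'ethode de Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires. {\it Bull. Acad. Polon. Sci. Cl. III} {\bf 4} 261--264.

\textsc{Billingsley, P.} (1968) {\it Convergence of Probability Measures.} Wiley, New York.

\textsc{Chaintron, L.-P. \& Diez, A.} (2025) Mean-field limits \`a la Tanaka and large deviations for particle systems with network interactions. {\it Preprint} ArXiv:2510.04894.

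\textsc{Coghi, M., Deuschel, J.-D., Friz, P.K. \& Maurelli, M.} (2020) Pathwise McKean-Vlasov theory with additive noise. {\it Ann. Appl. Probab.} {\bf 30} 2355--2392.

\textsc{Detering, N., Fouque, J.-P. \& Ichiba, T.} (2020) Directed chain stochastic differential equations. {\it Stochastic Process. Appl.} {\bf 130} 2519--2551. ArXiv:1805.01962. Our numbering follows the version dated June 22, 2019.

\textsc{Dudley, R.M.} (2002) {\it Real Analysis and Probability.} Cambridge University Press, Cambridge.

\textsc{Ichiba, T. \& Min, M.} (2024) Smoothness of directed chain stochastic differential equations. {\it Electron. J. Probab.} {\bf 29} 1--28.

\textsc{Lacker, D., Ramanan, K. \& Wu, R.} (2019) Local weak convergence for sparse networks of interacting processes. ArXiv:1904.02585.

\textsc{Min, M., Hu, R. \& Ichiba, T.} (2023) Directed chain generative adversarial networks. In {\it Proceedings of the 40th International Conference on Machine Learning.} ArXiv:2304.13131.

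\textsc{Oliveira, R.I., Reis, G.H. \& Stolerman, L.M.} (2020) Interacting diffusions on sparse graphs: hydrodynamics from local weak limits. {\it Electron. J. Probab.} {\bf 25}. ArXiv:1812.11924.

\textsc{Sznitman, A.S.} (1991) Topics in propagation of chaos. In {\it Lecture Notes in Math.} {\bf 1464} 165--251, Springer, Berlin.

\textsc{Tanaka, H.} (1984) Limit theorems for certain diffusion processes with interaction. In {\it Stochastic Analysis (Katata/Kyoto, 1982)} 469--488, North-Holland, Amsterdam.

\textsc{Yamada, T. \& Watanabe, S.} (1971) On the uniqueness of solutions of stochastic differential equations. {\it J. Math. Kyoto Univ.} {\bf 11} 155--167.

}

\end{document}
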